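\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[a4paper, hmargin=2.45cm, vmargin={3cm, 3cm}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Real zeroes of polynomials with exchangeable coefficients\\
Descartes' rule, a reflection, and chains of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of S\"oze's theorem: if arbitrary real
numbers, not all zero, are used in uniformly random order as the coefficients
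of a polynomial of degree at most $n$, then the mean number of non-zero real
zeroes is $O(\log n)$. The constants are explicit. Like the original proof,
ours starts from Descartes' rule of signs. It then replaces the
anti-concentration inequality on the symmetric group by two simple
operations: swapping entries in mirror-image positions, and sliding the
largest entry through the small ones.
\end{abstract}

\section{The logarithmic bound on the mean number of real zeroes}

A question attributed to Shepp asks whether a polynomial of degree $n$ with
i.i.d.\ coefficients has $O(\log n)$ real zeroes on average, whatever the law
of the coefficients (its history is told in~\cite{Soze1}).
S\"oze~\cite{Soze2} answered it in the wider setting of exchangeable
coefficients. This note gives a short proof of that result. It uses no
statement from~\cite{Soze1} or~\cite{Soze2}.

Zeroes are always counted with multiplicity. If $P$ is a non-zero polynomial,
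$N(I,P)$ stands for the number of its zeroes in a set $I\subseteq\bR$, and
$N^*(P)=N(\bR\setminus\{0\},P)$. The symmetric group on $\{1,\ldots,k\}$ is
denoted by $\Sym_k$. The following is \cite[Theorem~1]{Soze2}, with explicit
constants that we have not tried to optimize.

\begin{theorem}\label{thm:main}
Fix $n\ge2$ and a non-zero vector $(u_0,\ldots,u_n)\in\bR^{n+1}$. If $\pi$ is
chosen uniformly among the permutations of $\{0,\ldots,n\}$, then the
polynomial $P(x)=\sum_{k=0}^n u_{\pi(k)}x^k$ satisfies
\[
\bE[N^*(P)]\le 8+640\log(n+1)\le 1300\log n\,.
\]
\end{theorem}

A random vector is \emph{exchangeable} if permuting its coordinates does not
change its law. The theorem passes at once to such coefficients, as in
\cite[Corollary~2]{Soze2}. Kac's asymptotics for Gaussian
coefficients~\cite{Kac} then shows that the order $\log n$ is sharp.

\begin{corollary}\label{cor:iid}
Let $n\ge2$, let $(\la_0,\ldots,\la_n)$ be a real exchangeable vector, and put
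$P(x)=\sum_{k=0}^n\la_kx^k$. Then
$\bE[N^*(P)\one_{\{P\ne0\}}]\le1300\log n$. If, moreover, the $\la_k$ are
independent and $p_0=\bP\{\la_0=0\}<1$, then
$\bE[N(\bR,P)\one_{\{P\ne0\}}]\le1300\log n+\frac{p_0}{1-p_0}$.
\end{corollary}

\begin{proof}
Shuffling the coefficients by an independent uniform permutation preserves the
law of $P$. So the first bound follows from Theorem~\ref{thm:main}, applied
conditionally on $(\la_0,\ldots,\la_n)$. In the independent case, the zero at
the origin adds at most $\sum_{j\ge1}p_0^j$ to the expectation.
\end{proof}

Descartes' rule of signs reduces Theorem~\ref{thm:main} to the next lemma. It
is a form of \cite[Lemma~3]{Soze2} that does not require a density.

\begin{lemma}\label{lem:relative}
Let $(\xi_1,\ldots,\xi_k)$ be a real exchangeable vector, let $s\in\{1,-1\}$,
and put
\[
S=\sum_{j=1}^k s^j\xi_j\,,\qquad T=\sum_{j=1}^k s^jj\,\xi_j\,.
\]
Then $\bP\{0<|T|\le|S|\}\le 160/k$.
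\end{lemma}

Our contribution is a direct derivation of Lemma~\ref{lem:relative} from an
easy fact about random signs.

\begin{lemma}\label{lem:signs}
Let $X=\sum_{i=1}^r\eps_ia_i$, where $a_1,\ldots,a_r\in[-1,1]$ are fixed and
$\eps_1,\ldots,\eps_r$ are independent and uniform on $\{1,-1\}$. Then, for
every $t\in\bR$,
\[
\bP\{|X-t|\le6\}\le\frac{16}{|t|+8}\,.
\]
\end{lemma}

In~\cite{Soze2}, the counterpart of Lemma~\ref{lem:relative} is deduced, by
three separate arguments, from the inequality
\begin{equation}\label{eq:soze}
\bP\Bigl\{\Bigl|\sum_{i=1}^n w_i\pi(i)-Ln\Bigr|\le1\Bigr\}
\le\frac Cn\,e^{-c|L|}\,,
\end{equation}
where $\pi$ is uniform on $\Sym_n$, $\sum w_i=0$ and $\sum w_i^2=1$. The proof
of~\eqref{eq:soze} takes up more than half of that paper. Later, Do, Nguyen,
Phan, Tran and Vu~\cite{DNPTV} sharpened and extended~\eqref{eq:soze}, with an
application to zeroes of derivatives, under the additional condition that
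$\max|w_i-w_j|$ is at most a small multiple of $1/\sqrt{\log n}$. Berger,
Berkowitz, Devlin and Vu~\cite{BBDV} treated more general permutation sums by
means of Stanley's Sperner theorem and inverse Littlewood--Offord theory; their
bounds have no decay in $L$. We neither use nor reprove any of these
inequalities.

\section{Descartes' rule and derivation of Theorem~\ref{thm:main} from
Lemma~\ref{lem:relative}}

We say that a real sequence $(b_k)_{k\ge0}$ \emph{changes sign at $k$} if
$b_k\ne0$ and the last non-zero term before $b_k$ exists and has the opposite
sign. In that case $b_{k-1}b_k\le0$, and therefore
\begin{equation}\label{eq:change}
0<|b_k|\le|b_k-b_{k-1}|\,.
\end{equation}

\begin{lemma}[Descartes' rule {\cite[Part Five, Problem~38]{PS}}]
\label{lem:descartes}
Let $0<R\le\infty$, and let $\sum_{k\ge0}b_kx^k$ be a real power series, not
identically zero, that converges for $|x|<R$. Then it has no more zeroes in
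$(0,R)$ than the sequence $(b_k)$ has sign changes.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:relative}}

Put $\la_k=u_{\pi(k)}$ for $0\le k\le n$ and $\la_k=0$ for $k>n$. Fix
$s\in\{1,-1\}$ and let $Q(x)=P(sx)$. For $|x|<1$, expand
\[
G(x)=\frac{x\,Q(x)}{(1-x)^2}=\sum_{k\ge0}T_kx^k\,.
\]
Since $x/(1-x)^2=\sum_{j\ge1}jx^j$, we have $T_0=0$ and, for $k\ge1$,
\[
T_k=s^k\sum_{j=1}^k s^jj\,\la_{k-j}\,,\qquad
T_k-T_{k-1}=s^k\sum_{j=1}^k s^j\la_{k-j}\,.
\]
Let $\nu$ be the number of indices $k\le n+1$ at which $(T_k)$ changes sign;
all such indices are at least $2$. For $k\le n+1$ the variables
$\xi_j=\la_{k-j}$, $1\le j\le k$, are exchangeable. Hence~\eqref{eq:change} and
Lemma~\ref{lem:relative} give
\begin{equation}\label{eq:nu}
\bE[\nu]\le\sum_{k=2}^{n+1}\frac{160}{k}\le160\log(n+1)\,.
\end{equation}

We claim that
\begin{equation}\label{eq:count}
N((0,1],Q)\le\nu+2\,.
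\end{equation}
Suppose first that $Q$ has at most a simple zero at $1$. The terms
$T_{n+1},T_{n+2},\ldots$ form an arithmetic progression with difference $Q(1)$,
so $(T_k)$ changes sign at no more than one index $k>n+1$. By
Lemma~\ref{lem:descartes} with $R=1$, the function $G$, and hence $Q$, has at
most $\nu+1$ zeroes in $(0,1)$. This gives~\eqref{eq:count}. If instead $Q$ has
a multiple zero at $1$, then $G$ is a polynomial of degree less than $n$. Now
Lemma~\ref{lem:descartes} applies with $R=\infty$, and
$N((0,1],Q)=N((0,1],G)+2\le\nu+2$.

By~\eqref{eq:nu} and~\eqref{eq:count}, used with both values of $s$, each of
the intervals $(0,1]$ and $[-1,0)$ contains on average at most
$2+160\log(n+1)$ zeroes of $P$. The same holds for $[1,\infty)$ and
$(-\infty,-1]$, because $x^nP(1/x)$ has the same law as $P$. Adding the four
bounds proves the theorem. \hfill$\Box$

\medskip\noindent{\bf Remark.}
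Multiplying by an auxiliary function before applying Descartes' rule is an idea
of Bloch and P\'olya~\cite{BP}. The factor $(1-x)^{-2}$ and the reduction to
Lemma~\ref{lem:relative} are S\"oze's~\cite[Section~2]{Soze2}. We have made two
small changes. The bound~\eqref{eq:count} includes the endpoint, so the zeroes
at $\pm1$ need no probabilistic estimate. The strict inequality
in~\eqref{eq:change} removes the need to perturb the coefficients.

\section{Lemma~\ref{lem:signs} implies Lemma~\ref{lem:relative}}

Scale the entries so that their range has length $1$. A reflection will show
that $|S|+2$ has bounded expectation over the wide window $\{|T|\le3k\}$. We
then split $\Sym_k$ into chains of more than $k/2$ permutations, along which
$T$ increases steadily while $S$ barely moves. A chain that meets the event in
Lemma~\ref{lem:relative} lies inside the wide window and meets the event only
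$O(|S|+2)$ times. This produces the factor $1/k$.

\subsection{Normalization}

We may assume that $k\ge3$, since otherwise the bound exceeds $1$. Shuffling
and conditioning as in the proof of Corollary~\ref{cor:iid}, we may also assume
that $\xi_j=v_{\sigma(j)}$, where $v_1,\ldots,v_k$ are fixed real numbers and
$\sigma$ is uniform on $\Sym_k$. Thus $S$ and $T$ are functions on $\Sym_k$,
and we must bound the probability of
\[
\cE=\{\sigma\in\Sym_k\colon 0<|T(\sigma)|\le|S(\sigma)|\}\,.
\]

If all the $v_i$ equal one number $v$, then $|T|\ge2|S|$ and $\cE$ is empty.
Indeed, for $s=1$ we have $T=\frac{k+1}2S$, while for $s=-1$ we have
$|T|=\lceil k/2\rceil\,|v|$ and $|S|\le|v|$.

Otherwise, note that $\cE$ does not change when all the $v_i$ are multiplied by
the same non-zero number. Choose its modulus so that $\max v_i-\min v_i=1$.
Choose its sign so that at least $k/2$ of the $v_i$ lie at or below the
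midpoint of $[\min v_i,\max v_i]$. After relabelling, $v_1=\max v_i$ and, for
some integer $m>k/2$,
\begin{equation}\label{eq:gap}
\tfrac12\le v_1-v_i\le1\qquad\text{for }2\le i\le m\,.
\end{equation}
Finally, put $c_j=s^jj$. The numbers $c_1,\ldots,c_k$ are distinct non-zero
integers in $[-k,k]$, and
\[
T=\sum_{j=1}^kc_j\xi_j\,,\qquad S=\sum_{j=1}^k\sgn(c_j)\,\xi_j\,.
\]

\subsection{The reflection}\label{subsec:reflection}

Write $j^*=k+1-j$ and define
\[
A=\sum_{j=1}^k\frac{c_j-c_{j^*}}{k+1}\,\xi_j
 =\sum_{j\le k/2}\frac{c_j-c_{j^*}}{k+1}\,(\xi_j-\xi_{j^*})\,,
\qquad
B=\sum_{j=1}^k\frac{c_j+c_{j^*}}{k+1}\,\xi_j\,.
\]
Then $A+B=2T/(k+1)$. Since $c_{j^*}=s^{k+1}s^j(k+1-j)$, we have $S=B$ when
$s^{k+1}=1$, and $S=A$ when $s^{k+1}=-1$. As $|A|$ and $|B|$ differ by at most
$|A+B|$, in both cases
\begin{equation}\label{eq:SAB}
|S|\le\min(|A|,|B|)+\frac{2|T|}{k+1}\,.
\end{equation}

We draw two conclusions. First, $|c_j|+|c_{j^*}|=k+1$ and
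$|\xi_j-\xi_{j^*}|\le1$. So each term in the second expression for $A$ has
modulus at most $1$, and $|A|\le k/2$. On $\cE$, inequality~\eqref{eq:SAB} and
$k\ge3$ give $|S|\le k/2+|S|/2$. Consequently,
\begin{equation}\label{eq:onE}
|T|\le|S|\le k\qquad\text{on }\cE\,.
\end{equation}

Second, condition on the unordered pair $\{\sigma(j),\sigma(j^*)\}$ for every
$j\le k/2$. This determines $B$, and the orders within the pairs remain
independent and uniform. Hence $A$ becomes a sum of the kind considered in
Lemma~\ref{lem:signs}. Applying that lemma with $t=-B$ and then averaging over
the pairs, we get
\[
\bE\bigl[(|B|+8)\,\one_{\{|A+B|\le6\}}\bigr]\le16\,.
\]
If $|T|\le3k$, then $|A+B|\le6$, and~\eqref{eq:SAB} gives $|S|\le|B|+6$.
Therefore
\begin{equation}\label{eq:wide}
\bE\bigl[(|S|+2)\,\one_{\{|T|\le3k\}}\bigr]\le16\,.
\end{equation}

\subsection{The chains}\label{subsec:chains}

Picture $\sigma$ as an arrangement of the labels $1,\ldots,k$ on the real line,
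with the label $\sigma(j)$ placed at the point $c_j$. Call two arrangements
equivalent if
\begin{itemize}
\item each of the labels $m+1,\ldots,k$ is at the same point in both, and
\item the labels $2,\ldots,m$ appear in the same left-to-right order in both.
\end{itemize}
We call the equivalence classes \emph{chains}, and write $\Gamma_\sigma$ for the
chain containing $\sigma$.

Fix a chain, and let $d_1<\dots<d_m$ be the points that carry the labels
$1,\ldots,m$. The chain has exactly $m$ members $\sigma_1,\ldots,\sigma_m$,
where $\sigma_r$ has the label $1$ at $d_r$. To pass from $\sigma_r$ to
$\sigma_{r+1}$, one swaps the label $1$ with the label $i\in\{2,\ldots,m\}$
located at $d_{r+1}$. Thus
\begin{align*}
T(\sigma_{r+1})-T(\sigma_r)&=(d_{r+1}-d_r)(v_1-v_i)\,,\\
S(\sigma_{r+1})-S(\sigma_r)&=(\sgn d_{r+1}-\sgn d_r)(v_1-v_i)\,.
\end{align*}
The $d_r$ are increasing integers in $[-k,k]$, so~\eqref{eq:gap} shows that,
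along any chain,
\begin{itemize}
\item[(a)] $T$ increases by at least $\frac12$ at each step;
\item[(b)] any two values of $T$ differ by at most $d_m-d_1\le2k$;
\item[(c)] any two values of $S$ differ by at most $\sgn d_m-\sgn d_1\le2$.
\end{itemize}

\subsection{End of the proof of Lemma~\ref{lem:relative}}

Take any $\sigma\in\Sym_k$ and put $\rho=|S(\sigma)|+2$. By~(c), every
$\tau\in\Gamma_\sigma\cap\cE$ satisfies $|T(\tau)|\le|S(\tau)|\le\rho$. By~(a),
there are at most $4\rho+1\le5\rho$ such $\tau$. If there is at least one, then
$|T(\sigma)|\le3k$ by~\eqref{eq:onE} and~(b). Hence, for every $\sigma$,
\[
|\Gamma_\sigma\cap\cE|\le5\,(|S(\sigma)|+2)\,\one_{\{|T(\sigma)|\le3k\}}\,.
\]
The chains partition $\Sym_k$ into sets of size $m$, so the expectation of the
left-hand side is $m\,\bP(\cE)$. By~\eqref{eq:wide}, the expectation of the
right-hand side is at most $80$. Thus $\bP(\cE)\le80/m\le160/k$.
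\hfill$\Box$

\medskip\noindent{\bf Remark.}
Sliding an extreme entry through a permutation is an idea from
\cite[Section~4.2]{Soze2}. There it passes \emph{all} the other entries, and
the stretches of nearly extreme ones call for exceptional sets and three
cases. Here those entries stay fixed. Freezing the intermediate entries,
together with the relative orders within a low and a high group, appears in
\cite[Section~3]{BBDV}; our chains are the case in which the high group has one
element. Producing random signs by swaps within pairs is a standard device,
applied to adjacent pairs in \cite[Section~3.4]{Soze2}. The advantage of mirror
pairs is that $S$ itself is one of $A$ and $B$. This leads to~\eqref{eq:wide},
which takes the place of the estimate on the scale $\sqrt n$ in
\cite[Section~4.1]{Soze2} and covers both signs $s$ and both parities of $k$.

\section{Anti-concentration for random signs. Proof of Lemma~\ref{lem:signs}}

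The law of $X$ is symmetric and the bound is trivial for $|t|\le8$, so assume
that $t>8$. We may also assume that $\bE[X^2]=\sum a_i^2>0$, since otherwise
the probability is zero. Let
\[
f(x)=\begin{cases}
0, & x\le t-8,\\
x-t+8, & t-8\le x\le t+8,\\
16, & x\ge t+8.
\end{cases}
\]
The ratio $f(x)/x$ is largest at $x=t+8$, so $xf(x)\le\frac{16}{t+8}\,x^2$ for
all real $x$.

Reversing the sign $\eps_i$ preserves the joint law of the signs and turns $X$
into $X-2\eps_ia_i$. Therefore
\[
\bE[\eps_ia_if(X)]
=\tfrac12\,\bE\bigl[\eps_ia_i\bigl(f(X)-f(X-2\eps_ia_i)\bigr)\bigr]\,.
\]
The quantity under the last expectation is non-negative, because $f$ is
non-decreasing. When $|X-t|\le6$ it equals $2a_i^2$, because both arguments of
$f$ then lie in $[t-8,t+8]$. Summing over $i$, we obtain
\[
\bP\{|X-t|\le6\}\,\sum_{i=1}^ra_i^2\le\bE[Xf(X)]
\le\frac{16}{t+8}\,\bE[X^2]=\frac{16}{t+8}\sum_{i=1}^ra_i^2\,.
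\]
Dividing by $\sum a_i^2$ proves the lemma. \hfill$\Box$

\medskip\noindent{\bf Remark.}
Estimating $\bE[Xf(X)]$ for a piecewise linear $f$ is the usual route to
concentration inequalities in Stein's method; see Chen and Shao~\cite{CS}.
Related local bounds for sums of random signs were proved by Devroye and
Lugosi~\cite{DL} and by Keller and Klein~\cite[Section~3]{KK}. We claim no
novelty for Lemma~\ref{lem:signs}.

\begin{thebibliography}{99}

\bibitem{BBDV}
A.~Berger, R.~Berkowitz, P.~Devlin, V.~Vu,
\emph{Anti-concentration with respect to random permutations},
arXiv:2601.04384.

\bibitem{BP}
A.~Bloch, G.~P\'olya,
\emph{On the roots of certain algebraic equations},
Proc. London Math. Soc. (2) {\bf 33} (1932), 102--114.

\bibitem{CS}
L.~H.~Y.~Chen, Q.-M.~Shao,
\emph{A non-uniform Berry--Esseen bound via Stein's method},
Probab. Theory Related Fields {\bf 120} (2001), 236--254.

\bibitem{DL}
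L.~Devroye, G.~Lugosi,
\emph{Local tail bounds for functions of independent random variables},
Ann. Probab. {\bf 36} (2008), 143--159.

\bibitem{DNPTV}
V.~H.~Do, H.~H.~Nguyen, K.~H.~Phan, T.~Tran, V.~H.~Vu,
\emph{The anti-concentration phenomenon with respect to random permutations},
arXiv:2512.21779.

\bibitem{Kac}
M.~Kac,
\emph{On the average number of real roots of a random algebraic equation},
Bull. Amer. Math. Soc. {\bf 49} (1943), 314--320.

\bibitem{KK}
N.~Keller, O.~Klein,
\emph{Proof of Tomaszewski's conjecture on randomly signed sums},
Adv. Math. {\bf 407} (2022); arXiv:2006.16834.

\bibitem{PS}
G.~P\'olya, G.~Szeg\H{o},
\emph{Problems and Theorems in Analysis II}, Springer, 1976.

\bibitem{Soze1}
K.~S\"oze,
\emph{Real zeroes of random polynomials, I. Flip-invariance, Tur\'an's lemma,
and the Newton-Hadamard polygon},
Israel J. Math. {\bf 220} (2017), 817--836; arXiv:1601.04850.

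\bibitem{Soze2}
K.~S\"oze,
\emph{Real zeroes of random polynomials, II. Descartes' rule of signs and
anti-concentration on the symmetric group},
Israel J. Math. {\bf 220} (2017), 837--872; arXiv:1601.04858.

\end{thebibliography}

\end{document}
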